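\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks

\newcommand{\RP}{\mathcal{RP}_n}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\In}{\mathcal I_n}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\sm}{\setminus}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\codom}{codom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Presentations for rook partition monoids\\ and their singular ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of East's presentations for the rook partition monoid and its singular ideal, and deduce those for the associated algebras. The only presentation we assume is Moore's, for the symmetric group. The presentations for the ordinary partition monoid and its singular ideal, on which the original proof depends, come out of the same argument.

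\emph{Keywords}: Rook partition monoid, Partition monoid, Partition algebra, Singular ideal, Presentations.

MSC: 20M05; 20M20.
\end{abstract}

\section{Introduction}

The \emph{partition algebras} of Martin \cite{Martin1994} and Jones \cite{Jones} came from statistical mechanics, and are in Schur--Weyl duality with the symmetric groups. Between two consecutive partition algebras lies a ``half-integer'' algebra, spanned by the diagrams in which one distinguished strand is unbroken \cite{Martin2000,HR}. Grood \cite{Grood} studied these under the name \emph{rook partition algebras}. Their diagram bases form the \emph{rook partition monoids} $\RP$, which contain the partition monoids $\Pn$, the symmetric inverse monoids $\In$ and the symmetric groups $\Sn$.

Defining relations for $\Pn$ were stated by Halverson and Ram \cite{HR}. East gave a full proof in \cite{Egr}, and found a presentation for the singular ideal $\Pn\sm\Sn$ in \cite{Esing}. He later shortened both proofs \cite{Enew}, taking as input presentations for $\In\sm\Sn$ \cite{Einv} and for the semilattice of equivalences \cite{Fitz}. Kosuda \cite{Kosuda} treated the partition algebras and the half-integer algebras, though not their singular ideals, by reducing words to standard expressions.

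The main results of East's article \cite{Erook} are presentations for $\RP\sm\Sn$ and $\RP$ (Theorems~3.14 and~4.7 in the 2016 arXiv version). The proof there assumes presentations for $\Pn\sm\Sn$, for $\Pn$ and for the rook monoid. A chain of rewriting lemmas then drives the generators that create rook dots to the two ends of a word, and adjusts the partition that is left between them.

Here we prove the same two theorems (Theorems \ref{thm:sing} and \ref{thm:full}) without those presentations and without that chain of lemmas. There are two simplifications. First, we label the distinguished strand $0$ and regard a rook dot as a point tied to it. The rook relations then become cases of the ordinary relations. Since our normal form only ever asks us to cut a strand that is tied to a smaller one, strand $0$ needs no separate treatment. Second, the two long relations, (R9) and (R10) below, are relations between transpositions in a group of closed walks. This reduces the words representing partial permutations to Moore's presentation for the symmetric group \cite{Moore}, so that \cite{Einv} is not needed either. One three-case identity (Lemma \ref{lem:cut}) does the rest.

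Several ingredients are borrowed. The extra strand is the original description of $\RP$, and its effect on the generators is noted in \cite[Remark 3.2]{Erook}, although the proofs there do not use it. Factorising a partition as a partial permutation between two equivalences goes back at least to \cite{EF}, and this plan underlies \cite{Enew}, which is the closest predecessor of our argument. The words $e_it_{ij}e_j$, and the practice of sliding letters through them, come from \cite{Enew,Erook}, as does the passage from the singular ideal to the whole monoid. Groups of closed walks are a standard device; compare \cite{Wilson} for sliding puzzles and \cite{EGMR} for maximal subgroups.

Section \ref{s:prelim} fixes notation. Sections \ref{s:sing} and \ref{s:full} treat $\RP\sm\Sn$ and $\RP$, and Section \ref{s:alg} the algebras. We do not revisit the rank calculations of \cite{Erook}, or the variants of Theorem \ref{thm:full} derived there by Tietze transformations.

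\section{Preliminaries}\label{s:prelim}

\subsection{The rook partition monoid}

Fix $n\geq1$ (the case $n=0$ is trivial), and put $[n]=\{1,\ldots,n\}$, $X=\{0\}\cup[n]$ and $X'=\{x':x\in X\}$. A set partition of $X\cup X'$ is drawn as a graph whose components are its blocks, with $X$ in an upper row and $X'$ in a lower row. To form the product $\alpha\beta$, identify the lower row of $\alpha$ with the upper row of $\beta$, and record which points of the two outer rows are connected.

The \emph{rook partition monoid} $\RP$ consists of the partitions in which $0$ and $0'$ share a block. Deleting that block gives the description in \cite{Grood,Erook}, where its members other than $0,0'$ are called \emph{rook dots}.

Let $\In$ be the monoid of injective partial maps $\gamma$ of $X$ with $0\gamma=0$, composed from left to right. We write $\dom(\gamma)$ and $\codom(\gamma)$ for the domain and image. We regard $\In$ as a submonoid of $\RP$, by giving $\gamma$ the blocks $\{x,(x\gamma)'\}$ for $x\in\dom(\gamma)$ and making all other points singletons. The maps with domain $X$ form the symmetric group $\Sn$. This is the group of units of $\RP$, and its complement $\RP\sm\Sn$ is the \emph{singular ideal}.

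For $i\in[n]$, let $\bar e_i\in\In$ be the identity map on $X\sm\{i\}$. For an equivalence $\ve$ on $X$, let $\bar t_\ve$ have blocks $A\cup A'$, where $A$ runs over the $\ve$-classes. We write $\bar t_{ab}$ for $\bar t_\ve$ when $\{a,b\}$ is the only non-singleton class. Thus $\bar e_i$ cuts strand $i$, and $\bar t_{ab}$ ties strands $a$ and $b$ together. Finally, put
\[
\bar o_i=\bar t_{0i},\qquad \bar q_i=\bar t_{i,i+1},\qquad \bar s_i=(i\ \,i{+}1)\in\Sn.
\]

Let $\ve,\eta$ be equivalences on $X$, and let $\gamma\in\In$. Call the triple $(\ve,\gamma,\eta)$ \emph{normal} if each point of $\dom(\gamma)$ is least in its $\ve$-class and each point of $\codom(\gamma)$ is least in its $\eta$-class.

\begin{prop}\label{prop:triple}
Each $\alpha\in\RP$ equals $\bar t_\ve\gamma\bar t_\eta$ for exactly one normal triple $(\ve,\gamma,\eta)$. If $\alpha\notin\Sn$, then $\gamma\notin\Sn$.
\end{prop}

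\begin{proof}
For a normal triple, the blocks of $\bar t_\ve\gamma\bar t_\eta$ are obtained from the $\ve$-classes in the upper row and the $\eta$-classes in the lower row by joining the class of $x$ to that of $x\gamma$, for each $x\in\dom(\gamma)$. No class is joined to two others. So the product is $\alpha$ precisely when $\ve$ and $\eta$ are the equivalences induced by $\alpha$ on the two rows, and $\gamma$ consists of the pairs $(\min A,\min B)$ for the blocks $A\cup B'$ of $\alpha$ that meet both rows. This $\gamma$ fixes $0$. If it lies in $\Sn$, then $\ve$ and $\eta$ are trivial and $\alpha=\gamma$.
\end{proof}

\subsection{Semigroups and presentations}

Every letter $x$ of our alphabets will name an element $\bar x$ defined above, and we extend the \emph{bar map} $w\mapsto\bar w$ multiplicatively to words. To say that a semigroup (or monoid) has a given presentation will mean that the bar map induces an isomorphism onto it from the semigroup (or monoid) that the presentation defines. We keep the labels that the relations have in \cite{Erook}.

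Let $S=\{s_1,\ldots,s_{n-1}\}$. The following is the only presentation that we quote.

\begin{thm}[Moore \cite{Moore}]\label{thm:Moore}
The group $\Sn$ has the monoid presentation with generators $S$ and relations
\begin{align}
\tag{R18} s_i^2&=1,\\
\tag{R19} s_is_j&=s_js_i &&(|i-j|>1),\\
\tag{R20} s_is_js_i&=s_js_is_j &&(|i-j|=1).
\end{align}
\end{thm}

\section{The singular rook partition monoid $\RP\sm\Sn$}\label{s:sing}

Take alphabets $E=\{e_1,\ldots,e_n\}$, $T=\{t_{ij}=t_{ji}:1\leq i<j\leq n\}$ and $O=\{o_1,\ldots,o_n\}$. East's relations, in which all subscripts come from $[n]$, are
\[
\begin{array}{ll@{\qquad}ll}
\text{(R1)}& e_i^2=e_i &
\text{(R2)}& e_ie_j=e_je_i\\
\text{(R3)}& t_{ij}^2=t_{ij} &
\text{(R4)}& t_{ij}t_{kl}=t_{kl}t_{ij}\\
\text{(R5)}& t_{ij}t_{jk}=t_{jk}t_{ki}\quad(i,j,k\text{ distinct}) &
\text{(R6)}& t_{ij}e_k=e_kt_{ij}\quad(k\notin\{i,j\})\\
\text{(R7)}& t_{ij}e_kt_{ij}=t_{ij}\quad(k\in\{i,j\}) &
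\text{(R8)}& e_kt_{ij}e_k=e_k\quad(k\in\{i,j\})\\[4pt]
\text{(R9)}& \multicolumn{3}{l}{e_kt_{ki}e_it_{ij}e_jt_{jk}e_k=e_kt_{kj}e_jt_{ji}e_it_{ik}e_k\quad(i,j,k\text{ distinct})}\\
\text{(R10)}& \multicolumn{3}{l}{e_kt_{ki}e_it_{ij}e_jt_{jl}e_lt_{lk}e_k=e_kt_{kl}e_lt_{li}e_it_{ij}e_jt_{jk}e_k\quad(i,j,k,l\text{ distinct})}\\[4pt]
\text{(R11)}& o_i^2=o_i &
\text{(R12)}& o_io_j=o_jo_i\\
\text{(R13)}& o_ie_j=e_jo_i\quad(i\neq j) &
\text{(R14)}& o_ie_io_i=o_i\\
\text{(R15)}& e_io_ie_i=e_i &
\text{(R16)}& t_{ij}o_k=o_kt_{ij}\\
\text{(R17)}& t_{ij}o_i=t_{ij}o_j=o_io_j.
\end{array}
\]
Let $M$ be the monoid they define. No relation has an empty side, so the semigroup they define is $M\sm\{1\}$. Stacking diagrams shows that each relation holds in $\RP$. For instance, both sides of (R9) give the transposition $(i\ j)$, and both sides of (R10) the cycle $(i\ l\ j)$, restricted to $X\sm\{k\}$. The bar map is therefore a homomorphism $M\to\RP$, and it sends $M\sm\{1\}$ into the singular ideal.

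From now on we write
\[
t_{0i}=t_{i0}=o_i.
\]
Then \emph{relations (R3--R8) remain true when $0$ is allowed as a subscript of $t$}. Indeed, the new cases of (R3), (R6), (R7) and (R8) are (R11), (R13), (R14) and (R15), and those of (R4) are (R12) and (R16). Given (R4), those of (R5) amount to (R17). We use (R3--R8) in this wider sense. There is no letter $e_0$.

The reverse of each relation holds in $M$: for (R5) and (R17) use (R4), and for (R10) exchange $i$ and $j$. So reversing words defines an anti-automorphism $w\mapsto w^*$ of $M$, which corresponds to exchanging the two rows of a diagram. This is the duality referred to below.

For $i,j\in[n]$, put $f_{ij}=e_it_{ij}e_j$ if $i\neq j$, and $f_{ii}=e_i$. Then $\bar f_{ij}\in\In$ has domain $X\sm\{i\}$, sends $j$ to $i$ if $j\neq i$, and fixes the other points of its domain. By (R1), (R2), (R7) and (R8),
\begin{equation}\label{eq:f}
e_if_{ij}=f_{ij}=f_{ij}e_j,\qquad f_{ij}f_{ji}=e_i,\qquad e_jf_{ij}=e_ie_j=f_{ij}e_i.
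\end{equation}
Let $I$ be the submonoid of $M$ generated by all the $f_{ij}$. It is closed under $*$, as $f_{ij}^*=f_{ji}$. For $g\in I$, we abbreviate $\dom(\bar g)$, $\codom(\bar g)$ and $a\bar g$ to $\dom(g)$, $\codom(g)$ and $ag$.

\begin{lemma}\label{lem:slide}
Let $g\in I$.
\begin{itemize}
\item[(i)] If $a,b\in\dom(g)$, then $e_ag=ge_{ag}$ for $a\neq0$, and $t_{ab}g=gt_{ag,bg}$ for $a\neq b$.
\item[(ii)] If $a\notin\dom(g)$, then $e_ag=g$. If $a\notin\codom(g)$, then $ge_a=g$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By induction we may take $g=f_{ij}$, so that $a,b\neq i$. A letter with no subscript in $\{i,j\}$ commutes with $f_{ij}$, by (R2), (R4) and (R6). The letter $e_j$ is covered by \eqref{eq:f}. For the letter $t_{aj}$, with $a,i,j$ distinct, (R4--R6) give
\[
t_{aj}f_{ij}=e_it_{aj}t_{ij}e_j=e_it_{ij}t_{ai}e_j=f_{ij}t_{ai}.
\]
(ii) Follow $a$ through the factors of $g$ until it leaves the domain. This gives $g=hf_{ij}h'$ with $h,h'\in I$ and $ah=i$, so $e_ag=he_if_{ij}h'=g$ by (i). The other statement is dual.
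\end{proof}

For $k\in[n]$, let $G_k$ be the set of all products $f_{ki_1}f_{i_1i_2}\cdots f_{i_rk}$, whose subscripts trace a closed walk from $k$ to $k$. By \eqref{eq:f}, $G_k$ is a group with identity $e_k$ and inversion $*$. Hence for $p\in G_k$ the map $\bar p$ has domain and image $X\sm\{k\}$, and we may view it as a permutation of $[n]\sm\{k\}$.

\begin{lemma}\label{lem:group}
The bar map $G_k\to\Sym([n]\sm\{k\})$ is an isomorphism. For distinct $i,j\in[n]\sm\{k\}$, it sends $z_{ij}=f_{ki}f_{ij}f_{jk}$ to $(i\ j)$.
\end{lemma}

\begin{proof}
The value of $\bar z_{ij}$ is immediate. Inserting $f_{ik}f_{ki}=e_i$ at each vertex $i$ of a closed walk expresses it as a product of elements $f_{ki}f_{ij}f_{jk}$. By \eqref{eq:f}, such an element is $e_k$ unless $i,j,k$ are distinct. So the $z_{ij}$ generate $G_k$.

Relation (R9) says that $z_{ij}$ equals its inverse $z_{ji}$, and (R10) says that $z_{ij}z_{jl}=z_{li}z_{ij}$. Therefore
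\begin{equation}\label{eq:z}
z_{ij}z_{jl}z_{ij}=z_{il}=z_{jl}z_{ij}z_{jl}\qquad\text{for distinct }i,j,l,
\end{equation}
where the second equality is the first with $i$ and $l$ exchanged. If $i,j,l,m$ are distinct, then by \eqref{eq:z} conjugation by $z_{ij}$ takes $z_{lm}=z_{lj}z_{jm}z_{lj}$ to $z_{li}z_{im}z_{li}=z_{lm}$, so $z_{ij}$ and $z_{lm}$ commute. Thus the $z_{ij}$ with $i,j$ consecutive in $[n]\sm\{k\}$ satisfy Moore's relations, and by \eqref{eq:z} they generate $G_k$. Theorem \ref{thm:Moore} gives $|G_k|\leq(n-1)!$. The bar map is onto, so it is bijective.
\end{proof}

For $A\subseteq[n]$, write $e_A=\prod_{i\in A}e_i$.

\begin{prop}\label{prop:I}
The bar map is injective on $I$, and the image of $I$ contains $\In\sm\Sn$.
\end{prop}

\begin{proof}
We first show that if $g\in I$ and $\bar g=\bar e_A$, then $g=e_A$. This is clear for $A=\emptyset$, since non-empty words have singular images. Otherwise choose $k\in A$. By Lemma \ref{lem:slide}(ii), $g=f_{kk}gf_{kk}$, so $g$ is a product of $f$'s whose first and last subscripts are $k$. At each junction in this product, use \eqref{eq:f} to write
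\[
f_{ij}f_{lm}=f_{ij}\,e_je_l\,f_{lm}=f_{ij}\,e_l\,f_{jl}f_{lm}.
\]
The subscripts of the $f$'s now trace a closed walk. By Lemma \ref{lem:slide}, each inserted $e_l$ is either absorbed by the factors on its left or passes through them, possibly changing its subscript. So $g=e_Cp$ for some $C\subseteq[n]$ and $p\in G_k$. As $C$ is disjoint from $\dom(g)$, we have $C\subseteq A$, whence $g=e_Ag=e_Ap$. It follows that $\bar p$ fixes each point outside $A$. By Lemma \ref{lem:group}, $p$ is therefore $e_k$ or a product of elements $z_{ij}$ with $i,j\in A\sm\{k\}$. But \eqref{eq:f} gives $e_Af_{ij}=e_A$ for all $i,j\in A$. Hence $g=e_Ap=e_A$.

Now let $g,h\in I$ with $\bar g=\bar h$, and put $A=X\sm\dom(g)$ and $B=X\sm\codom(g)$. We have just seen that $gh^*=e_A$ and $h^*h=e_B$. So, by Lemma \ref{lem:slide}(ii),
\[
g=ge_B=gh^*h=e_Ah=h.
\]

Finally, let $\gamma\in\In\sm\Sn$, and choose $k\in A=X\sm\dom(\gamma)$ and $l\in X\sm\codom(\gamma)$. The map $\gamma\bar f_{lk}$ has domain $X\sm A$ and its image omits $k$, so it extends to a permutation of $X\sm\{k\}$. By Lemma \ref{lem:group}, $\gamma\bar f_{lk}=\bar e_A\bar p$ for some $p\in G_k$. Then $\gamma=\gamma\bar f_{lk}\bar f_{kl}=\bar e_A\bar p\bar f_{kl}$.
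\end{proof}

Let $J$ be the submonoid of $M$ generated by the $t_{ab}$ with $a,b\in X$. For an equivalence $\ve$ on $X$, let $t_\ve\in J$ be the product of all $t_{ab}$ with $(a,b)\in\ve$ and $a<b$; its image is the partition $\bar t_\ve$. By (R3--R5), the $t_{ab}$ are commuting idempotents with $t_{ab}t_{bc}=t_{ab}t_{bc}t_{ac}$ for distinct $a,b,c$. Consequently, as in \cite{Fitz}, \emph{any product of $t$'s equals $t_\ve$, where $\ve$ is the equivalence generated by its pairs of subscripts}.

\begin{lemma}\label{lem:cut}
For $g\in I$, $i\in[n]$ and $a\in X\sm\{i\}$,
\[
e_it_{ia}g=\begin{cases}
g&\text{if $i\notin\dom(g)$,}\\
f_{ia}g&\text{if $a\notin\dom(g)$,}\\
(e_ig)\,t_{ig,ag}&\text{if $i,a\in\dom(g)$.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:slide}. In the first case $g=e_ig$, and we use (R8). In the second, $a\neq0$ and $g=e_ag$. In the third, $t_{ia}g=gt_{ig,ag}$.
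\end{proof}

\begin{prop}\label{prop:normal}
Each $w\in M$ can be written as $t_\ve gt_\eta$, with $g\in I$ and $(\ve,\bar g,\eta)$ normal.
\end{prop}

\begin{proof}
The set $JIJ$ contains $1$ and is closed under left multiplication by $J$. Given $i\in[n]$, any $t_\ve$ can be written as $u$ or $ut_{ia}$, where $u$ is a product of $t$'s not involving $i$. For $g\in I$, relation (R6) turns $e_it_\ve g$ into $u(e_ig)$ or $u(e_it_{ia}g)$, and these lie in $JIJ$ by Lemma \ref{lem:cut}. So $JIJ$ is also closed under left multiplication by $e_i$, and $M=JIJ$.

Among the expressions $w=t_\ve gt_\eta$ with $g\in I$, choose one that minimises
\[
\sum_{x\in\dom(g)}(x+xg).
\]
Suppose it is not normal. By duality, we may assume that some $i\in\dom(g)$ is $\ve$-related to some $a<i$. Then $i\neq0$, and $t_\ve=t_\ve t_{ia}$, so (R7) gives
\[
w=t_\ve(e_it_{ia}g)t_\eta.
\]
Apply Lemma \ref{lem:cut}. If $a\notin\dom(g)$, we may replace $g$ by $f_{ia}g$, which changes the pair $(i,ig)$ of $\bar g$ to $(a,ig)$. If $a\in\dom(g)$, we may replace $g$ by $e_ig$ and $t_\eta$ by $t_{ig,ag}t_\eta$, which deletes that pair. In both cases the sum decreases, a contradiction.
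\end{proof}

\begin{thm}\label{thm:sing}
The semigroup $\RP\sm\Sn$ is presented by the generators $E\cup T\cup O$ and the relations \emph{(R1--R17)}.
\end{thm}

\begin{proof}
Write $w\in M$ as in Proposition \ref{prop:normal}. By Proposition \ref{prop:triple}, $\bar w$ determines $\ve$, $\bar g$ and $\eta$. By Proposition \ref{prop:I}, $\bar g$ determines $g$. So the bar map is injective on $M$. By Propositions \ref{prop:triple} and \ref{prop:I} again, each element of $\RP\sm\Sn$ has the form $\bar t_\ve\bar g\bar t_\eta$ with $g\in I\sm\{1\}$, so the bar map takes $M\sm\{1\}$ onto $\RP\sm\Sn$.
\end{proof}

\section{The rook partition monoid $\RP$}\label{s:full}

We now add the units, following the strategy of \cite[Section 4]{Erook}. Conjugation takes the place of the presentations for $\Pn$ and the rook monoid that are used there.

Let $Q=\{q_1,\ldots,q_{n-1}\}$, and let $N$ be the monoid with generators $S\cup E\cup Q\cup O$, subject to (R18--R20) and
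\[
\begin{array}{ll@{\qquad}ll}
\text{(R21)}& e_i^2=e_i &
\text{(R22)}& e_ie_j=e_je_i\\
\text{(R23)}& s_ie_j=e_js_i\quad(j\neq i,i+1) &
\text{(R24)}& s_ie_i=e_{i+1}s_i\\
\text{(R25)}& e_ie_{i+1}s_i=e_ie_{i+1} &
\text{(R26)}& q_i^2=q_i\\
\text{(R27)}& q_iq_j=q_jq_i &
\text{(R28)}& s_iq_j=q_js_i\quad(|i-j|>1)\\
\text{(R29)}& s_is_jq_i=q_js_is_j\quad(|i-j|=1) &
\text{(R30)}& q_is_i=s_iq_i=q_i\\
\text{(R31)}& q_ie_j=e_jq_i\quad(j\neq i,i+1) &
\text{(R32)}& q_ie_jq_i=q_i\quad(j=i,i+1)\\
\text{(R33)}& e_jq_ie_j=e_j\quad(j=i,i+1) &
\text{(R34)}& o_i^2=o_i\\
\text{(R35)}& o_io_j=o_jo_i &
\text{(R36)}& s_io_j=o_js_i\quad(j\neq i,i+1)\\
\text{(R37)}& s_io_i=o_{i+1}s_i &
\text{(R38)}& o_io_{i+1}s_i=o_io_{i+1}\\
\text{(R39)}& o_ie_j=e_jo_i\quad(i\neq j) &
\text{(R40)}& o_ie_io_i=o_i\\
\text{(R41)}& e_io_ie_i=e_i &
\text{(R42)}& q_io_j=o_jq_i\\
\text{(R43)}& q_io_i=q_io_{i+1}=o_io_{i+1}.
\end{array}
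\]
Stacking diagrams again shows that the bar map is a homomorphism $N\to\RP$. By Theorem~\ref{thm:Moore}, it identifies the submonoid generated by $S$ with $\Sn$. For $x\in N$ and $\pi\in\Sn$, write $x^\pi=\pi^{-1}x\pi$.

By (R28) and (R30), $q_1$ commutes with $s_1,s_3,\ldots,s_{n-1}$, which generate the stabiliser of the set $\{1,2\}$. For distinct $i,j\in[n]$ we may therefore define $t_{ij}=t_{ji}\in N$ to be $q_1^\pi$, for any $\pi\in\Sn$ with $\{1,2\}\pi=\{i,j\}$. Its image in $\RP$ is $\bar t_{ij}$. We have
\begin{equation}\label{eq:conj}
e_i^\pi=e_{i\pi},\qquad o_i^\pi=o_{i\pi},\qquad t_{ij}^\pi=t_{i\pi,j\pi},\qquad t_{ij}\,(i\ j)=(i\ j)\,t_{ij}=t_{ij}.
\end{equation}
The first two follow from (R23), (R24), (R36) and (R37), the third from the definition, and the last from (R30). Also, (R29) gives $q_{i+1}=q_i^{s_{i+1}s_i}$, so $q_i=t_{i,i+1}$ by induction. As before, put $f_{ij}=e_it_{ij}e_j$.

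\begin{lemma}\label{lem:rels}
The elements $e_i,t_{ij},o_i$ of $N$ satisfy \emph{(R1--R17)}. Moreover, for distinct subscripts,
\[
f_{ij}=e_i\,(i\ j)\qquad\text{and}\qquad f_{ki}f_{ij}f_{jk}=e_k\,(i\ j).
\]
\end{lemma}

\begin{proof}
Relations (R1), (R2) and (R11--R15) are among the defining relations of $N$. By \eqref{eq:conj}, relations (R3), (R4), (R6--R8), (R16) and (R17) are conjugates of (R26), (R27), (R31--R33), (R42) and (R43), respectively. For (R4), note that a permutation carries any two different pairs to $\{1,2\},\{2,3\}$ or to $\{1,2\},\{3,4\}$.

The element $t_{ij}t_{jk}=t_{jk}t_{ij}$ absorbs $(j\ k)$ on both sides, so it equals its conjugate $t_{jk}t_{ki}$. This is (R5). Next, \eqref{eq:conj} and (R8) give
\[
f_{ij}=e_it_{ij}\,(i\ j)\,e_j=e_it_{ij}e_i\,(i\ j)=e_i\,(i\ j).
\]
Since $f_{ij}e_j=f_{ij}$, it follows that $f_{ki_1}f_{i_1i_2}\cdots f_{i_rk}=e_k\,(k\ i_1)(i_1\ i_2)\cdots(i_r\ k)$. Multiplying the transpositions, we find that both sides of (R9) equal $e_k\,(i\ j)$, and both sides of (R10) equal $e_k\,(i\ l\ j)$.
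\end{proof}

Let $K$ be the subsemigroup of $N$ generated by all the $e_i$, $t_{ij}$ and $o_i$.

\begin{lemma}\label{lem:union}
We have $N=\Sn\cup K$.
\end{lemma}

\begin{proof}
Let $\pi$ be a transposition. The two formulas in Lemma \ref{lem:rels} show that $e_k\pi\in K$ for every $k$. Any other generator $x$ of $K$ satisfies $x=xe_kx$ for some $k$, so $x\pi=x(e_k\pi)x^\pi\in K$. Hence $K\Sn\subseteq K$. By \eqref{eq:conj}, $K$ is closed under conjugation, so $\Sn K\subseteq K$ too. Thus $\Sn\cup K$ is a submonoid, and it contains the generators of $N$.
\end{proof}

\begin{thm}\label{thm:full}
The monoid $\RP$ is presented by the generators $S\cup E\cup Q\cup O$ and the relations \emph{(R18--R43)}.
\end{thm}

\begin{proof}
Lemma \ref{lem:rels} gives an epimorphism $M\sm\{1\}\to K$. Its composite with the bar map is the bijection onto $\RP\sm\Sn$ of Theorem \ref{thm:sing}. So the bar map takes $K$ bijectively onto $\RP\sm\Sn$. It is the identity on $\Sn$, and Lemma \ref{lem:union} completes the proof.
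\end{proof}

\begin{rem}
Relations (R25) and (R38) were never used, so they may be omitted. Also, if we delete the point $0$ and the letters $o_i$ throughout, the same proofs show that (R1--R10) define $\Pn\sm\Sn$ and that (R18--R33) define $\Pn$. These are the presentations of \cite{Esing,Egr,Enew}.
\end{rem}

\section{Rook partition algebras}\label{s:alg}

Let $F$ be a commutative ring with identity, and let $\delta\in F$. For $\alpha,\beta\in\RP$, let $m(\alpha,\beta)$ count the components that lie wholly in the middle row when $\alpha$ is stacked on $\beta$. The \emph{rook partition algebra} $F^\tau[\RP]$ is the free $F$-module on $\RP$ with product $\alpha\star\beta=\delta^{m(\alpha,\beta)}\alpha\beta$, and $F^\tau[\RP\sm\Sn]$ is the ideal spanned by the singular diagrams. The last result is also from \cite{Erook}. Its proof is the usual argument for twisted semigroup algebras \cite[Section 6]{Egr}, included for completeness.

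\begin{thm}
Suppose $\delta$ is a unit. Replacing $e_i^2=e_i$ by $e_i^2=\delta e_i$ in Theorems \ref{thm:sing} and \ref{thm:full} gives presentations for $F^\tau[\RP\sm\Sn]$, as a not necessarily unital algebra, and for $F^\tau[\RP]$, as a unital algebra.
\end{thm}

\begin{proof}
A word $w$ evaluates in the algebra to $\delta^c\bar w$, where $c$ counts the components of its stacked diagram that meet neither outer row. Such a component contains a piece of a strand lying between two cuts. In every word in the relations other than $e_i^2$, any such piece is tied to a strand that is cut at most once, so $c=0$. For $e_i^2$ we have $c=1$. The modified relations therefore hold, and evaluation is a homomorphism on the algebra $\mathcal A$ that they define.

Choose a word $w_\alpha$ for each basis diagram $\alpha$. By Theorem \ref{thm:sing} or \ref{thm:full}, every word equals $\delta^rw_\alpha$ in $\mathcal A$, for some $\alpha$ and some $r\in\mathbb Z$. So the $w_\alpha$ span $\mathcal A$. Each evaluates to a unit multiple of $\alpha$, so evaluation is an isomorphism.
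\end{proof}

\end{document}
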